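\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{dfn}{\sc Definition}[section]
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newcommand{\Proof}[1][Proof]{\noindent\textit{#1:}\ }
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\title{Quantum Superpositions and the\\ Determination of Their Potentia Within Finite Laboratories:\\ An Optimal Finite Gleason Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper we discuss the representation of quantum superpositions by powers with definite intensities, or potentia, proposed by de Ronde. There the potentia are fixed by postulating the Born rule. Gleason's theorem can replace the postulate, but it requires infinitely many contexts. We determine how many contexts are needed for a given accuracy $\eps$, in every complex dimension $d\ge3$. Firstly, the potentia of a term of a superposition is forced to within $\eps$ of its Born value by $O(\log(1/\eps))$ contexts, and this order is optimal for every nontrivial term. Secondly, forcing agreement with some density operator, on a reference set and $k$ further generic rays, takes $\Theta_d(\eps^{-(d-1)}+k\log(1/\eps))$ contexts. Finally, we construct a state-independent Kochen-Specker set for every finite set of intensities that does not contain $1/d$, which answers a question left open by Ramanathan. The constructions are explicit and do not rely on Gleason's theorem.
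\end{abstract}

\section*{Introduction}

Quantum superpositions are now prepared and controlled as a matter of routine, and each such experiment involves only finitely many measurement arrangements. Their conceptual status is less settled. De Ronde \cite{dR} has argued that their terms cannot be understood as actual properties, and has proposed to understand them as {\it powers}, each with an objective intensity or {\it potentia}. The formal core of this proposal is that valuations in $[0,1]$ can be defined across all contexts, whereas valuations in $\{0,1\}$ cannot. This shows that Born's intensities are consistent. It does not show that the contexts available in any real laboratory single them out.

In this paper we will show that they do, to any desired accuracy, and we will find the optimal order of the number of contexts required. We begin by defining intensive valuations on a finite laboratory. We then state the problem, review what is known about it and present our three theorems. After that we prove the limits which no laboratory can overcome. In the final part we construct laboratories which attain those limits.

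\section{The Intensive Stance}

Throughout, the Hilbert space is $\C^d$ with $3\le d<\infty$. A {\it power} is a ray. We denote it by any of its unit vectors $u$, and write $P_u$ for its projector. A {\it context} is a set of $d$ mutually orthogonal powers. Postulate VI of \cite{dR} assigns to the power $u$, in the state $\psi$, the potentia $|\ip{u}{\psi}|^2$. We drop this postulate and keep only the requirement that each power has one intensity, whatever the context.

\begin{dfn}
{\sc Laboratory:} A laboratory $L$ is a finite family of contexts. Its size is the number of its contexts, and $V(L)$ is the set of powers which occur in them.
\end{dfn}

\begin{dfn}
{\sc Intensive Valuation:} For $\eta\ge0$, an $\eta$-valuation on $L$ is a function $f:V(L)\to[0,1]$ such that $|\sum_{u\in B}f(u)-1|\le\eta$ for every $B\in L$. A valuation is a $0$-valuation.
\end{dfn}

\noindent The parameter $\eta$ allows for imperfections. If the probabilities of each power in its different contexts differ by at most $\eta/d$, then choosing one of them for each power gives an $\eta$-valuation.

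In order to compare valuations with operators we fix an orthonormal basis $e_1,\dots,e_d$ and the {\it reference set} $R$ of the $d^2$ powers
\[
e_j,\qquad (e_j+e_k)/\sqrt2,\qquad (e_j+ie_k)/\sqrt2\qquad(j<k).
\]
For any real function $g$ on $R$ there is a unique Hermitian operator $H_g$ with $\ev{u}{H_g}=g(u)$ on $R$. Its diagonal entries are the $g(e_j)$. The real and imaginary parts of its other entries are, up to sign, the differences between $g$ at the last two powers above and $(g(e_j)+g(e_k))/2$. Hence
\begin{equation}\label{norm}
\|H_g\|\le 3d\,\max_R|g| .
\end{equation}

\section{The Potentia Problem: Representation Beyond the Born Postulate}

Kochen and Specker \cite{KS} found a laboratory with no $\{0,1\}$-valued valuation. De Ronde and Massri \cite{dRM} developed the proposal of \cite{dR} into an intensive non-contextuality theorem, which asserts that a global valuation in $[0,1]$ always exists. By Gleason's theorem \cite{Gl}, a valuation defined on {\it all} contexts has the form $\ev{u}{\rho}$ for a density operator $\rho$. Between these results lies the following question.\medskip

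\noindent{\it {\bf Potentia Problem:} How large must a laboratory be if all of its valuations are to agree with the Born rule, on given powers, to within $\eps$?}\medskip

The closest work is that of Pitowsky \cite{Pi} and of Hrushovski and Pitowsky \cite{HP}, who proved that some finite laboratory suffices. They gave an algorithm for finding one, and noted that one could also be extracted from the constructive proof of Richman and Bridges \cite{RB}. The algorithm searches for a configuration, of unspecified size, which halves the error. Iterating that step as it stands gives a bound polynomial in $1/\eps$ with an unspecified exponent. We know of no earlier explicit rate, and of no lower bound.

A second line of research, also opened in \cite{Pi}, seeks to exclude valuations with values in a finite set $O$. Ramanathan did so in dimension three for $O=\{0,p,1-p,1\}$ with $p\le 1/2$, $p\ne1/3$ \cite{Ra24}, and then for every $O$ in which no three positive values, repetitions allowed, sum to one \cite{Ra26}. For arbitrary $O$ he gave state-dependent tests, and he left the state-independent construction as an open problem \cite{Ra26}.

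Our answers follow. The letter $C$ denotes an absolute constant, and $c_d,C_d,\eps_d$ denote positive constants which depend only on $d$. Their values may change from line to line.

\begin{thm}\label{T1}
{\sc Potentia of a Superposition:} Let $\psi,\alpha$ be unit vectors and $0<\eps\le1/2$.

(a) There is a laboratory of size at most $C\log(1/\eps)$, containing $\psi$ and $\alpha$, on which every $\eta$-valuation with $\eta\le\eps^2/C$ and $f(\psi)\ge1-\eta$ satisfies
\[
\big|f(\alpha)-|\ip{\alpha}{\psi}|^2\big|\le\eps .
\]

(b) If $0<|\ip{\alpha}{\psi}|<1$, every laboratory with this property, even for $\eta=0$ alone, has size at least $\log(1/2\eps)/\log d$.
\end{thm}

\noindent Thus $Cd\log(1/\eps)$ contexts fix all the potentia $|c_j|^2$ of a superposition $\psi=\sum_jc_j\alpha_j$. The next theorem makes no assumption about the state.

\begin{thm}\label{T2}
{\sc Finite Gleason Theorem:} Let $S$ consist of $R$ and $k\ge0$ further powers $\alpha_1,\dots,\alpha_k$. Let $N(S,\eps)$ be the least size of a laboratory containing $S$ such that, for each of its valuations $f$, some density operator $\rho$ satisfies $|f(u)-\ev{u}{\rho}|\le\eps$ for all $u\in S$. For $0<\eps\le\eps_d$:

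(a) $N(S,\eps)\le C_d\big(\eps^{-(d-1)}+k\log(1/\eps)\big)$.

(b) $N(S,\eps)\ge c_d\,\eps^{-(d-1)}$. If the projectors $P_u$, $u\in S$, are linearly independent over $\mathbb Q$, then
\[
N(S,\eps)\ge c_d\big(\eps^{-(d-1)}+k\log(1/\eps)\big).
\]
\end{thm}

\noindent The independence condition holds for almost every choice of the $\alpha_j$, since each of them need only avoid countably many rays determined by the previous ones.

\begin{thm}\label{T3}
{\sc Discrete Potentia:} Let $0<\gamma\le1/2$. Call a valuation $\gamma$-discrete if any two distinct values of it differ by at least $\gamma$.

(a) There is a laboratory of size at most $Cd\log(1/\gamma)$, containing $e_1$, on which every $\gamma$-discrete valuation has $f(e_1)=1/d$.

(b) Every laboratory with this property has size at least $2\log(1/\gamma)/\log d$.
\end{thm}

\noindent If $O\subset[0,1]$ is finite, omits $1/d$ and has gaps at least $\gamma$, the laboratory in (a) has no $O$-valued valuation. The value $1/d$ must be omitted, since the constant $1/d$ is always a valuation. This settles the problem of \cite{Ra26}.

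\section{Quantum Superpositions and the Limits of Finite Laboratories}

We begin with the lower bounds. Let $L$ have size $N$, and let $M$ be its incidence matrix, with one row for each context. Each row contains exactly $d$ ones. The valuations form the polytope $Q=\{f\ge0: Mf=\mathbf 1\}$. We use a standard fact of linear programming.

\begin{lem}\label{den}
The coordinates of any vertex of $Q$ have a common denominator at most $d^{N/2}$.
\end{lem}

\Proof The nonzero coordinates of a vertex solve a system $M'f'=\mathbf 1$, where $M'$ is a nonsingular square submatrix of $M$. By Cramer's rule $|\det M'|$ is a common denominator. There are at most $N$ rows, each of norm at most $\sqrt d$, so Hadamard's inequality gives the bound. \cqd

\Proof[Proof of Theorem \ref{T1}(b)] Up to a phase, $\alpha=\cos\theta\,\psi+\sin\theta\,\chi$, with $\chi$ a unit vector orthogonal to $\psi$ and $0<\theta<\pi/2$. Put
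\[
f_\lambda(u)=|\ip{u}{\psi}|^2+2\lambda\,\mathrm{Re}\big(\ip{u}{\psi}\ip{\chi}{u}\big).
\]
This is the quadratic form of an operator of trace one, so it sums to one on every context. It vanishes when $u\perp\psi$, and for small $\lambda$ it is positive on the finitely many other powers of $L$. Hence $f_\lambda\in Q$ for small $\lambda$. Also $f_\lambda(\psi)=1$ and $f_\lambda(\alpha)=\cos^2\theta+\lambda\sin2\theta$.

So on the face $f(\psi)=1$ of $Q$, the minimum and the maximum of $f(\alpha)$ are different. Both are attained at vertices of $Q$, and by Lemma \ref{den} they differ by at least $d^{-N}$. Therefore $d^{-N}\le2\eps$. \cqd

\Proof[Proof of Theorem \ref{T3}(b)] The Born valuation of $e_1$ belongs to $Q$, so some vertex has $f(e_1)\ne1/d$. By Lemma \ref{den} this vertex is $d^{-N/2}$-discrete. It cannot be $\gamma$-discrete, so $d^{-N/2}<\gamma$. \cqd

\Proof[Proof of Theorem \ref{T2}(b)] Let $L$ have the required property, and let $\eps\le(8d^2)^{-2}$. If $\rho$ approximates $f$ on $S$, then (\ref{norm}) gives
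\begin{equation}\label{close}
\|H_f-\rho\|\le3d\eps .
\end{equation}

{\it The first term.} Put $s=4d^2\eps\le1/2$. For fixed $u$, the unit vectors $y$ with $|\ip{y}{u}|^2>1-s$ have normalized measure $s^{d-1}$. If $dNs^{d-1}<1$, some $y$ therefore satisfies $|\ip{y}{u}|^2\le1-s$ for all $u\in V(L)$. The operator
\[
H=\frac{(1-s)I-P_y}{d(1-s)-1}
\]
has trace one and is nonnegative on every power of $L$. Thus $f(u)=\ev{u}{H}$ is a valuation, and $H_f=H$. But $\ev{y}{H}\le-s/d=-4d\eps$, which contradicts (\ref{close}). Hence $N\ge d^{-1}(4d^2\eps)^{-(d-1)}$.

{\it The second term.} Add the context $\{e_1,\dots,e_d\}$ to $L$, and delete dependent rows of $M$. Now $M$ has full row rank, at most $N+1$ rows and at most $d(N+1)$ columns. Let $K=\ker M$ and $S'=S\setminus\{e_d\}$.

The restriction $K\to\mathbb R^{S'}$ is onto. Otherwise, since $K$ is defined over $\mathbb Q$, there would be rationals $c_u$, not all zero, with $\sum_{S'}c_ug(u)=0$ for all $g\in K$. The quadratic form of every traceless Hermitian operator lies in $K$, so $\sum_{S'}c_uP_u=c\sum_jP_{e_j}$ with $c=\sum c_u/d$. Independence over $\mathbb Q$ forces $c=0$ and then all $c_u=0$, a contradiction.

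Let $g$ be a standard Gaussian vector in $K$. Its covariance is the projector $\Pi=I-M^T(MM^T)^{-1}M$, so every coordinate has variance at most one. \v{S}id\'ak's inequality \cite{Si} states that any centered Gaussian vector satisfies $\Pr(|g(u)|\le1\text{ for all }u)\ge\prod_u\Pr(|g(u)|\le1)$. The event on the left therefore has probability at least $2^{-d(N+1)}$.

On this event $f=(1+g)/d$ is a valuation, and (\ref{close}) gives
\[
|g(\alpha_j)-\ev{\alpha_j}{H_g}|\le4d^2\eps\qquad(j=1,\dots,k).
\]
Since $\sum_jg(e_j)=0$, the operator $H_g$ is a linear function of the values of $g$ on $R\setminus\{e_d\}$. So $g|_{S'}$ lies in a fixed region of volume $2^{d^2-1}(8d^2\eps)^k$.

Let $M_{S'}$ consist of the columns indexed by $S'$. By Sylvester's determinant identity, the covariance of $g|_{S'}$ has determinant
\[
\det\big(I-M_{S'}^T(MM^T)^{-1}M_{S'}\big)=\frac{\det(MM^T-M_{S'}M_{S'}^T)}{\det(MM^T)}\ge d^{-(N+1)}.
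\]
Here the numerator is an integer, positive by surjectivity, and the denominator is bounded by Hadamard's inequality. The density of $g|_{S'}$ is thus at most $(2\pi)^{-|S'|/2}d^{(N+1)/2}$. Comparing the two estimates of the probability,
\[
2^{-d(N+1)}\le d^{(N+1)/2}(8d^2\eps)^k\le d^{(N+1)/2}\eps^{k/2}.
\]
Hence $N\ge c_dk\log(1/\eps)$. Averaging this with the first bound completes the proof. \cqd

\section{Contextual Derivation of the Born Form}

Our construction rests on an identity which halves the error while referring to a {\it single} new quantity. The number of contexts then grows linearly with the number of halvings. Symmetrizing by a quarter turn, and studying a valuation along latitudes, are ideas from Gleason \cite{Gl} and from Cooke, Keane and Moran \cite{CKM}. We replace the quarter turn by an antiunitary map, and use complex phases to connect a whole latitude in a bounded number of steps. The outcome is reminiscent of the logarithmic polyhedral approximation of the disc by Ben-Tal and Nemirovski \cite{BN}.

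\begin{dfn}
{\sc Forced Relations:} Fix an integer $m\ge1$. Let $X,Y$ be linear expressions in values of $f$. We write $X\simeq Y$ if on some laboratory of size at most $C$ every $\eta$-valuation satisfies $|X-Y|\le C\eta$. We write $X\approx Y$ if on some laboratory of size at most $Cm$ every $\eta$-valuation satisfies $|X-Y|\le C(\eta+2^{-m})$.
\end{dfn}

\noindent The laboratory must contain the powers occurring in $X$ and $Y$, and does not depend on $f$ or $\eta$. The constants do not depend on $d$, $m$ or the vectors and parameters involved. By taking unions of laboratories, we may combine a bounded number of such relations with bounded coefficients. Any two orthonormal bases of one subspace can be completed to contexts by the same powers, so the sums of $f$ over them are related by $\simeq$.

For orthonormal $a,b$ and $t\in[0,1]$, put
\[
A_t(a,b)=f(\sqrt t\,a+\sqrt{1-t}\,b)+f(\sqrt t\,a-\sqrt{1-t}\,b).
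\]

\begin{lem}\label{four}
For orthonormal $a,b,c$, $t\in[0,1]$ and real $\varphi$:

(i) $A_t(a,e^{i\varphi}b)+A_t(a,e^{-i\varphi}b)\simeq2A_t(a,b)$.

(ii) $A_t(a,b)+A_t(a,c)\approx4tf(a)+2(1-t)\big(f(b)+f(c)\big)$.
\end{lem}

\Proof Work in the span of $a,b,c$, with coordinates $(z,v)\in\C\oplus\C^2$. Call $t=|z|^2$ the {\it latitude} of a unit vector. The latitudes of an orthonormal triple sum to one. Define
\[
J(v_1,v_2)=(-\bar v_2,\bar v_1),\qquad\Theta(z,v)=(\bar z,Jv).
\]
Then $Jv\perp v$. The map $\Theta$ is antiunitary, preserves latitudes, and satisfies $\Theta^2(z,v)=(z,-v)$. For a power $u$ of latitude $t$ put
\[
F(u)=\frac14\sum_{l=0}^3f(\Theta^lu)-tf(a)-\frac{1-t}2\big(f(b)+f(c)\big).
\]
We have $|F|\le1$, and the sum of $F$ over any orthonormal triple is $\simeq0$.

For unit $v\in\C^2$, write $[t,v]=(\sqrt t,\sqrt{1-t}\,v)$ and $F(t,v)=F([t,v])$. Every power has this form, and $F(t,-v)=F(t,v)$. The triple $a,[0,v],[0,Jv]$ gives $F(0,v)\simeq0$. The triple $[t,v],[1-t,-v],[0,Jv]$ then gives
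\begin{equation}\label{compl}
F(t,v)+F(1-t,v)\simeq0,\qquad\text{and so}\qquad F(1/2,v)\simeq0 .
\end{equation}
We claim that for all $t$ and all unit $v,v'$,
\begin{equation}\label{lat}
F(t,v)\simeq F(t,v').
\end{equation}

{\it Step 1: the case $1/8\le t\le3/8$.} Put $s=1/2-t$, and define $\kappa>0$ by
\[
\kappa^2=\frac{ts}{(1-t)(1-s)}=\frac{ts}{1/2+ts}\in\Big[\frac3{35},\frac19\Big].
\]
If $\ip{y}{v}=\kappa$, the powers $[t,v]$ and $[s,-y]$ are orthogonal. The power completing them to a triple has latitude $1/2$. So $F(t,v)\simeq-F(s,y)$ by (\ref{compl}).

Call a number $\zeta$ {\it admissible} if (\ref{lat}) holds whenever $\ip{v}{v'}=\zeta$. Two pairs of unit vectors with the same inner product are related by a unitary map. Hence an intermediate vector $y$ with prescribed inner products exists for every such pair as soon as it exists for one.

Take $y=(1,0)$, $v=(\kappa,\sqrt{1-\kappa^2})$ and $v'=(\kappa,e^{i\beta}\sqrt{1-\kappa^2})$. Both $F(t,v)$ and $F(t,v')$ are $\simeq-F(s,y)$, so every $\zeta=\kappa^2+(1-\kappa^2)e^{i\beta}$ is admissible. The moduli of these numbers fill $[1-2\kappa^2,1]$. For such a $\zeta$, both vectors $(\zeta,\pm\sqrt{1-|\zeta|^2})$ have inner product $\zeta$ with $(1,0)$, so their mutual inner product $2|\zeta|^2-1$ is admissible. Since
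\[
2(1-2\kappa^2)^2-1\le2(29/35)^2-1<1/2,
\]
every real number in $[1/2,1]$ is admissible.

Two unit vectors with real inner product lie on a great circle along which all inner products are real. They are joined on it by three steps of angle at most $\pi/3$, so every real inner product is admissible. Finally, for arbitrary $v,v'$ the two real linear equations $\mathrm{Im}\ip{v}{y}=\mathrm{Im}\ip{v'}{y}=0$ have a unit solution $y\in\C^2$. Passing through $y$ proves (\ref{lat}), in a number of steps bounded independently of $t$.

{\it Step 2: all latitudes.} Let $u$ have latitude $t$. The projection of $a$ on the plane $u^\perp$ has squared norm $1-t$. Choose an orthonormal basis $y,y'$ of this plane with $y'\perp a$. Then both $(y\pm y')/\sqrt2$ have latitude $r=(1-t)/2$, and they form a triple with $u$. So (\ref{lat}) for $r$ implies (\ref{lat}) for $t=1-2r$. From Step 1 we obtain $t\in[1/4,3/4]$. Using $r\in[1/4,1/2]$ we obtain $t\in[0,1/2]$, and (\ref{compl}) gives the rest.

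{\it Step 3: halving.} Put $h(t)=F(t,(1,0))$. The triples of Step 2 give $2h(r)\simeq-h(1-2r)$ for $r\le1/2$. Together with (\ref{compl}), this yields
\[
2h(t)\simeq h(2t)\quad(t\le1/2),\qquad 2h(t)\simeq h(2t-1)\quad(t>1/2).
\]
Apply this $m$ times, starting from any $t$. It takes at most $Cm$ contexts, and since $|h|\le1$ it gives
\[
|h(t)|\le2^{-m}+C\eta\sum_{l\ge1}2^{-l}.
\]
Thus $h(t)\approx0$, which is (ii).

To obtain (i), apply (\ref{lat}) to $(e^{i\varphi},0)$ and $(1,0)$. Since $J(e^{i\varphi},0)=(0,e^{-i\varphi})$, this reads
\[
A_t(a,e^{i\varphi}b)-A_t(a,b)\simeq A_t(a,c)-A_t(a,e^{-i\varphi}c).
\]
Replacing $b$ by $e^{-i\varphi}b$ leaves the right side unchanged. Subtracting the two relations gives (i). \cqd

The next lemma separates the two terms in (ii). It says that the average intensity of two superpositions with opposite relative signs has its Born value.

\begin{lem}\label{two}
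For orthonormal $a,b$ and $t\in[0,1]$, \ $A_t(a,b)\approx2tf(a)+2(1-t)f(b)$.
\end{lem}

\Proof Applying Lemma \ref{four}(ii) to $a,b,c$ and to $a,e^{i\varphi}b,c$ shows that, for every orthonormal pair,
\begin{equation}\label{phase}
A_t(a,e^{i\varphi}b)\approx A_t(a,b).
\end{equation}
Now take coordinates in an orthonormal triple $b_0=a$, $b_1=b$, $b_2$. For a unit vector $x$ in its span, put
\[
G(x)=\frac18\sum_{\pm,\pm,\pm}f(\pm x_0,\pm x_1,\pm x_2)-\sum_j|x_j|^2f(b_j).
\]
The sum of $G$ over any orthonormal triple in this span is $\simeq0$. Pair the terms which differ only in the sign of $x_j$. By (\ref{phase}), changing the phase of $x_j$ changes each pair by a quantity $\approx0$. Hence
\[
G(x)\approx g(p),\qquad\text{where } p_j=|x_j|^2 \text{ and } g(p):=G(\sqrt{p_0},\sqrt{p_1},\sqrt{p_2}).
\]
We show that $g(p)\approx0$ for every probability vector $p$.

{\it Cyclic symmetry.} For $p_0<1$, apply Lemma \ref{four}(ii) with $t=p_0$ to the two triples
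\[
b_0,\qquad\frac{(0,\sqrt{p_1},\pm\sqrt{p_2})}{\sqrt{1-p_0}},\qquad\frac{(0,\mp\sqrt{p_2},\sqrt{p_1})}{\sqrt{1-p_0}} .
\]
In each, the sum of $f$ over the last two vectors is $\simeq f(b_1)+f(b_2)$. Adding the two relations gives
\[
g(p_0,p_1,p_2)+g(p_0,p_2,p_1)\approx0 .
\]
For $p_0=1$ both terms vanish. The same holds for the other transpositions, so cyclic permutations preserve $g$ up to $\approx$.

{\it Probability vectors near the center.} Suppose that all $p_j\in[1/4,1/2]$, with indices taken modulo $3$. The numbers $\sqrt{p_jp_{j+1}}$ lie in $[1/4,1/2]$, so they satisfy the triangle inequalities. There are therefore complex numbers $\zeta_j$ with these moduli and sum zero. After multiplying them by a common phase, their product is positive. We can then choose $x$ with $|x_j|^2=p_j$ and $\bar x_jx_{j+1}=\zeta_j$. This vector is orthogonal to its cyclic shift, so its three cyclic shifts form an orthonormal triple. Hence $3g(p)\approx0$.

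{\it Arbitrary probability vectors.} Complete the real vector $(\sqrt{p_j})_j$ to a real orthonormal triple with $y,y'$. The vectors $(y\pm iy')/\sqrt2$ also complete it, and both have squared moduli $p_j^*=(1-p_j)/2$. So $g(p)\approx-2g(p^*)\approx4g(p^{**})$. Since $p^{**}_j=(1+p_j)/4\in[1/4,1/2]$, we get $g(p)\approx0$.

The case $p=(t,1-t,0)$ is the lemma. \cqd

\begin{lem}\label{plane}
Let $a,b$ be orthonormal with span $W$. Let $H_W$ be the Hermitian operator on $W$ whose quadratic form agrees with $f$ at $a$, $b$, $(a+b)/\sqrt2$ and $(a+ib)/\sqrt2$. Then $f(u)\approx\ev{u}{H_W}$ for every unit $u\in W$.
\end{lem}

\Proof Put $E(u)=f(u)-\ev{u}{H_W}$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli operators in the basis $a,b$. The sum of $E$ over any orthonormal basis of $W$ is $\simeq0$. Each $\sigma_j$ has an eigenvector on which $E$ vanishes by definition, so $E\simeq0$ on both of its eigenvectors.

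Write $u=\sqrt t\,y+\sqrt{1-t}\,y'$ with unit vectors such that $\sigma_jy=y$ and $\sigma_jy'=-y'$. Quadratic forms satisfy Lemma \ref{two} exactly, so that lemma also holds for $E$. It gives $E(u)+E(\sigma_ju)\approx0$. As $\sigma_3\sigma_2\sigma_1$ is a scalar,
\[
E(u)\approx-E(\sigma_1u)\approx E(\sigma_2\sigma_1u)\approx-E(u),
\]
and therefore $E(u)\approx0$. \cqd

\begin{lem}\label{lin}
For every unit $\alpha\in\C^d$ there is a laboratory of size at most $Cd^2m$, containing $R$ and $\alpha$, on which every $\eta$-valuation satisfies $|f(\alpha)-\ev{\alpha}{H_f}|\le Cd^2(\eta+2^{-m})$.
\end{lem}

\Proof Put $q(x)=\|x\|^2f(x/\|x\|)$ and $q(0)=0$. For orthogonal $x,y$ with $\|x+y\|\le1$, Lemma \ref{two} says that
\begin{equation}\label{par}
\Delta(x,y):=q(x+y)+q(x-y)-2q(x)-2q(y)\approx0 .
\end{equation}
We polarize in the manner of Jordan and von Neumann \cite{JvN}. For mutually orthogonal $x,y,z$ with $\|x+y+z\|\le1$, expanding
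\[
\Delta(x+y,z)+\Delta(x+z,y)-\Delta(x,y-z)-2\Delta(y,z)\approx0
\]
gives
\begin{equation}\label{three}
q(x+y+z)-q(x+y)-q(y+z)+q(y)\approx q(x+z)-q(x)-q(z).
\end{equation}
Write $\alpha=\sum_jx_j$ with $x_j\in\C e_j$. Let $q_{j,k}=q(x_j+\dots+x_k)$, an empty sum being zero. Telescoping first in $k$ and then in $j$,
\[
f(\alpha)=\sum_jq(x_j)+\sum_{j<k}\big(q_{j,k}-q_{j,k-1}-q_{j+1,k}+q_{j+1,k-1}\big).
\]
By (\ref{three}) each bracket is $\approx q(x_j+x_k)-q(x_j)-q(x_k)$. By Lemma \ref{plane} this is $\approx2\,\mathrm{Re}\langle x_j|H_f|x_k\rangle$. Also $q(x_j)=\ev{x_j}{H_f}$. Summing these fewer than $d^2$ relations proves the lemma. \cqd

\section{Determining Quantum Superpositions Within Finite Laboratories}

We can now attain the limits of Section 3.\medskip

\Proof[Proof of Theorem \ref{T1}(a)] Choose a unit $\chi\perp\psi$ such that $\alpha$ is, up to a phase, one of the vectors $u_\theta=\cos\theta\,\psi+\sin\theta\,\chi$, say $u_{\theta_0}$. Put $\tau=2^{-m/2}$. Take a context containing $\psi$ and $\chi$, together with the laboratories of Lemma \ref{plane} for $u_{\theta_0}$, $u_\tau$ and $u_{-\tau}$, relative to the basis $\psi,\chi$. This makes at most $Cm$ contexts.

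Suppose that $\eta\le\tau^2$ and $f(\psi)\ge1-\eta$. Then $f(\chi)\le2\eta$. With $\beta=\mathrm{Re}\langle\psi|H_W|\chi\rangle$, we obtain
\[
|f(u_\theta)-\cos^2\theta-\beta\sin2\theta|\le C\tau^2\qquad(\theta=\theta_0,\pm\tau).
\]
Since $f(u_{\pm\tau})\le1$, it follows that $|\beta|\sin2\tau\le\sin^2\tau+C\tau^2$. As $\sin2\tau\ge\tau$, we get $|\beta|\le C\tau$. Thus $|f(\alpha)-\cos^2\theta_0|\le C_1\tau$ for an absolute constant $C_1\ge1$.

Take the least $m$ with $C_12^{-m/2}\le\eps$. Then $m\le C\log(1/\eps)$ and $\tau^2\ge\eps^2/(2C_1^2)$. \cqd

\Proof[Proof of Theorem \ref{T3}(a)] Put $t=\gamma^2/16$. For each $j\ge2$, consider $u_\pm=\sqrt{1-t}\,e_1\pm\sqrt t\,e_j$. Include the laboratories of Lemma \ref{plane} for $u_\pm$ in the basis $e_1,e_j$, and that of Lemma \ref{two} for $A_{1-t}(e_1,e_j)$. Choose $m\le C\log(1/\gamma)$ so that, for valuations, each of these relations has error less than $\gamma^3/8$.

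Let $f$ be $\gamma$-discrete. Since $|\mathrm{Re}\langle e_1|H_W|e_j\rangle|\le1$,
\[
|f(u_\pm)-f(e_1)|<t+2\sqrt t+\gamma^3/8<\gamma .
\]
So $f(u_\pm)=f(e_1)$. Lemma \ref{two} now gives $2t|f(e_j)-f(e_1)|<\gamma^3/8=2t\gamma$, whence $f(e_j)=f(e_1)$. Adding the context $\{e_1,\dots,e_d\}$ forces $f(e_1)=1/d$. \cqd

For Theorem \ref{T2} we must also make $H_f$ nearly positive, by forcing $f$ to agree with it on a net. Applying Lemma \ref{lin} at every point of the net would cost an extra logarithm. We avoid this by using Lemma \ref{four}(i), which needs only a bounded number of contexts.\medskip

\Proof[Proof of Theorem \ref{T2}(a)] Here $\eta=0$. Let $n\ge4$ be even and $\omega=e^{2\pi i/n}$. Choose a set $T$ of at most $C_dn^{d-1}$ unit vectors with strictly positive coordinates, such that every unit vector with nonnegative coordinates is within $1/n$ of $T$. Let
\[
U=\{(r_1\omega^{l_1},\dots,r_d\omega^{l_d}) : r\in T,\ l_1,\dots,l_d\in\mathbb Z\}.
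\]
Every unit vector is within $5/n$ of $U$, and $U$ represents at most $C_dn^{2d-2}$ powers.

Split the coordinates into three nonempty blocks, and write $x=x^1+x^2+x^3$ accordingly. Fix a block $j$ and put $y=x-x^j$. The $n$ powers $y+\omega^lx^j$ are distinct, since $y$ and $x^j$ are nonzero. The powers of $U$ therefore fall into at most $C_dn^{2d-3}$ orbits of this form. On each orbit consider
\[
a_l=f(y+\omega^lx^j)+f(y-\omega^lx^j).
\]
By Lemma \ref{four}(i), at most $Cn$ contexts force $a_{l+1}+a_{l-1}=2a_l$ for all $l$. A periodic sequence with vanishing second differences is constant, so $a_l=a_0$.

Once for each orbit, include the laboratory for (\ref{par}) with the pair $y,x^j$, and those of Lemma \ref{lin} for the powers of $y$ and $x^j$. Put $E(x)=f(x)-\ev{x}{H_f}$, and let $D_j$ change the sign of block $j$. Since $n$ is even, $D_j$ preserves $U$. The included relations give
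\[
|E(x)+E(D_jx)|\le C_d2^{-m}\qquad(x\in U,\ j=1,2,3).
\]
As $D_3D_2D_1=-I$, three applications yield $|E(x)|\le C_d2^{-m}$ on $U$.

Add the context $\{e_1,\dots,e_d\}$, so that $H_f$ has trace one, and add the laboratories of Lemma \ref{lin} for $\alpha_1,\dots,\alpha_k$. The total size is at most
\begin{equation}\label{size}
C_d\big(n^{2d-2}+mn^{2d-3}+km\big).
\end{equation}

Let $\lambda$ be the least eigenvalue of $H_f$, with unit eigenvector $w$, and take $x\in U$ within $5/n$ of $w$. By (\ref{norm}),
\[
\ev{x}{H_f}-\lambda=\ev{x-w}{(H_f-\lambda I)}\le C_dn^{-2}.
\]
On the other hand $\ev{x}{H_f}\ge f(x)-C_d2^{-m}\ge-C_d2^{-m}$. Hence $\lambda\ge-\mu$, with $\mu=C_d(n^{-2}+2^{-m})$. The operator $\rho=(H_f+\mu I)/(1+d\mu)$ is then a density operator, and $\|\rho-H_f\|\le C_d\mu$. So $f$ is within $C_d(n^{-2}+2^{-m})$ of $\ev{u}{\rho}$ on all of $S$.

This error is at most $\eps$ for some $n\le C_d\eps^{-1/2}$ and $m\le C_d\log(1/\eps)$. Substituting in (\ref{size}) gives the stated bound. \cqd

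Let us comment on some aspects of these results.\smallskip

{\it The Born postulate and finite laboratories.} The numerical content of Postulate VI of \cite{dR} follows from the context-independence and normalization of intensities, together with the certainty of the prepared power $\psi$. Each further digit of a potentia costs a bounded number of contexts. By Theorem \ref{T1}(b), however, no finite laboratory fixes a nontrivial potentia exactly, not even a rational one. This proves a limitation anticipated in \cite{HP}.\smallskip

{\it Linearity and positivity.} The two halves of Gleason's conclusion have very different costs. Agreement with a Hermitian operator costs a logarithm for each power (Lemma \ref{lin}), while the positivity of that operator costs $\eps^{-(d-1)}$. Superpositions escape the second cost, because $f(\psi)=1$ reduces the positivity test to two powers near $\psi$.\smallskip

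{\it Gleason's theorem as a limit.} If $f$ is a valuation on all contexts, letting $m\to\infty$ in Lemma \ref{lin} recovers Gleason's theorem for $\C^d$. If it is only an $\eta$-valuation, the same limit shows that it is uniformly within $Cd^2\eta$ of a quadratic form.\smallskip

{\it The scope of the results.} The construction uses complex amplitudes, and we have not proved the upper bounds for real Hilbert spaces. The constants have not been optimized, so the theorems are optimal in their dependence on $\eps$, $\gamma$ and $k$ for fixed $d$. They constrain the designated powers, and we make no claim about all the auxiliary ones.

\section{Conclusion}

In the first part of this paper we asked whether the intensities which the representation of \cite{dR} ascribes to a superposition are determined by finitely many contexts, and we proved lower bounds on the number required. In the second part we constructed laboratories which match these bounds. A potentia is fixed to within $\eps$ by $\Theta(\log(1/\eps))$ contexts, and a density operator by $\Theta(\eps^{-(d-1)})$ contexts, in each fixed dimension. Every finite scale of intensities which omits $1/d$ is excluded by an explicit laboratory.

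These theorems do not decide whether powers are physically real. They show that anyone who ascribes context-independent intensities to the terms of a superposition is committed to the Born values, to any given accuracy, by a small and explicit family of contexts.

\begin{thebibliography}{99}

\bibitem{BN} Ben-Tal, A. and Nemirovski, A., 2001, ``On polyhedral approximations of the second-order cone'', {\it Mathematics of Operations Research}, {\bf 26}, 193--205.

\bibitem{CKM} Cooke, R., Keane, M. and Moran, W., 1985, ``An elementary proof of Gleason's theorem'', {\it Mathematical Proceedings of the Cambridge Philosophical Society}, {\bf 98}, 117--128.

\bibitem{dR} de Ronde, C., 2016, ``Quantum superpositions and the representation of physical reality beyond measurement outcomes and mathematical structures'', arXiv:1603.06112.

\bibitem{dRM} de Ronde, C. and Massri, C., 2018, ``The logos categorical approach to quantum mechanics: I. Kochen-Specker contextuality and global intensive valuations'', arXiv:1801.00446.

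\bibitem{Gl} Gleason, A. M., 1957, ``Measures on the closed subspaces of a Hilbert space'', {\it Journal of Mathematics and Mechanics}, {\bf 6}, 885--893.

\bibitem{HP} Hrushovski, E. and Pitowsky, I., 2004, ``Generalizations of Kochen and Specker's theorem and the effectiveness of Gleason's theorem'', {\it Studies in History and Philosophy of Modern Physics}, {\bf 35}, 177--194. arXiv:quant-ph/0307139.

\bibitem{JvN} Jordan, P. and von Neumann, J., 1935, ``On inner products in linear, metric spaces'', {\it Annals of Mathematics}, {\bf 36}, 719--723.

\bibitem{KS} Kochen, S. and Specker, E., 1967, ``The problem of hidden variables in quantum mechanics'', {\it Journal of Mathematics and Mechanics}, {\bf 17}, 59--87.

\bibitem{Pi} Pitowsky, I., 1998, ``Infinite and finite Gleason's theorems and the logic of indeterminacy'', {\it Journal of Mathematical Physics}, {\bf 39}, 218--228.

\bibitem{Ra24} Ramanathan, R., 2024, ``Generalised Kochen-Specker theorem for finite non-deterministic outcome assignments'', arXiv:2402.09186.

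\bibitem{Ra26} Ramanathan, R., 2026, ``Strong $O$-valued contextuality: ruling out discrete nondeterministic alternatives to quantum theory'', arXiv:2607.14931.

\bibitem{RB} Richman, F. and Bridges, D., 1999, ``A constructive proof of Gleason's theorem'', {\it Journal of Functional Analysis}, {\bf 162}, 287--312.

\bibitem{Si} \v{S}id\'ak, Z., 1967, ``Rectangular confidence regions for the means of multivariate normal distributions'', {\it Journal of the American Statistical Association}, {\bf 62}, 626--633.

\end{thebibliography}

\end{document}
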